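\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcounter{sect}
\newcommand{\sect}[1]{\refstepcounter{sect}\bigskip\noindent{\bf \S\thesect\ #1}\par\nopagebreak\medskip}
\newtheorem{theorem}{Theorem}[sect]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bk}[1]{\overline{\mathcal K(#1)}}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\R}{\mathbb R}

\title[Sections and the K\"ahler cone of Schoen's manifolds]{Sections and the K\"ahler cone of Schoen's Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Consider two relatively minimal rational elliptic surfaces with section over $\mathbb C$, and form their fiber product:
\[
\begin{CD}
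X @>{p_2}>> S_2\\
@V{p_1}VV @VV{\pi_2}V\\
S_1 @>>{\pi_1}> \PP
\end{CD}
\]
We assume only that no point of $\PP$ is a critical value of both $\pi_1$ and $\pi_2$, which is true for general surfaces. Then $X$ is one of the smooth Calabi-Yau threefolds of Schoen [S]. Grassi and Morrison [GM] proved, for general $S_1$ and $S_2$, that $\Aut(X)$ acts on the closed K\"ahler cone $\bk X$ with a rational polyhedral fundamental domain. We give a short proof of their theorem, valid for every $X$ as above (Theorem 3.5).

The theorem was the first substantial evidence for Morrison's cone conjecture [M]. The proof in [GM] embeds the translation group of $S_i$ in the affine Weyl group of type $E_8$ by a computer calculation, and obtains polyhedrality from Manin's formula for the classes of the sections. It then passes to $X$ by means of a decomposition of $\bk X$ and Namikawa's determination of $\Aut(X)$ [N].

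Later work gave a more conceptual route. Totaro [T, Theorem 8.2] proved the cone conjecture for all rational elliptic surfaces. Gachet, Lin and Wang [GLW] proved a decomposition theorem for nef cones of fiber products over a curve, and extended the result of [GM] to higher dimensions. Their proof is the simplest earlier one known to us. It combines the decomposition with the cone conjecture for the two factors, and then applies Looijenga's theory of discrete groups acting on convex cones [L], together with the Fujiki-Lieberman theorem, to produce a fundamental domain. The cones of the other minimal models of $X$ are the subject of [GW].

Our method is to sort the nef classes on $X$ according to the section of $X\to\PP$ on which their degree is least. The classes belonging to the zero section form the product of a ray with the nef cones of two (weak) del Pezzo surfaces of degree one. Translations carry this chamber to all the others, and a computation of $c_2(X)$ shows that every automorphism permutes the chambers. It remains only to divide one polyhedral cone by a finite group. Thus we need no Weyl groups, no reduction theory for infinite groups, and no description of $\Aut(X)$. Nor do we use the decomposition theorem, the cone conjecture for $S_i$, or a description of the cone of curves of $S_i$. The classical results that we quote are stated in \S1.

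Several ingredients have precedents. The analogues of our chambers on a surface are the cones $\Pi_E$ in Totaro's proof, which is the argument closest to ours. Adjusting a divisor by fibers until it has degree zero on a section occurs in [GM, Proposition 3.1]. The fact that pullbacks from $S_1$ and $S_2$ span the divisor classes of $X$ is well known (see [N]), and the use of $c_2$ to recognize abelian fibrations goes back to Oguiso [Og]. The simplification comes from defining the chambers on $X$ itself, in a form that is invariant under the full automorphism group.

\sect{}

For a projective manifold $Z$, let $N^1(Z)$ be the space of real divisor classes modulo numerical equivalence. If $h^{2,0}(Z)=0$, then $\bk Z$ is the nef cone in $N^1(Z)$. This applies to rational surfaces. It also applies to $X$, which is a smooth anticanonical divisor in the rational fourfold $S_1\times S_2$.

\begin{definition}
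A cone $\Delta\subset\bk X$ is a \emph{fundamental domain} for $\Aut(X)$ if the cones $g_*\Delta$, for $g\in\Aut(X)$, cover $\bk X$, and $g_*\Delta$ meets the interior of $\Delta$ only when $g_*$ is the identity of $N^1(X)$.
\end{definition}

Let $S\to\PP$ be a relatively minimal rational elliptic surface with zero section $o$ and fiber class $f$. We use the following standard facts (see [SS]).

We have $K_S=-f$ and $c_2(S)=12$; in particular $S$ has a singular fiber. Every section is a $(-1)$-curve, so distinct sections have distinct classes. Translations of the generic fiber give automorphisms of $S$ over $\PP$, and these act transitively on the sections. By the Hodge index theorem, $H^\perp\subset N^1(S)$ is negative definite whenever $H^2>0$, and a nef class orthogonal to $f$ is a multiple of $f$.

\begin{theorem}[{see [DJT, \S3 and Theorem 3.10]}]
Let $Y$ be a smooth projective rational surface with $-K_Y$ nef and $K_Y^2=1$. Then $Y$ has finitely many $(-1)$-curves and $(-2)$-curves, and they generate its cone of effective curves. In particular $\bk Y$ is rational polyhedral.
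\end{theorem}

For the general surfaces of [GM], only the case of ample $-K_Y$ is needed. The curves are then the $240$ exceptional curves of a del Pezzo surface of degree one.

\begin{theorem}[{see [Si, Corollary VII.7.2]}]
Elliptic curves which are isogenous over the function field $\mathbb C(\PP)$ have the same places of bad reduction.
\end{theorem}

\sect{The surface case.}

Let $\rho:S\to Y$ be the contraction of $o$, and put $P=\rho^*\bk Y$. The cone $P$ consists of nef classes and spans $o^\perp$. Since $f\cdot o=1$, it spans $N^1(S)$ together with $f$.

\begin{lemma}
The cone $P$ is rational polyhedral. It contains every class $B$ such that $B\cdot o=0$ and $B$ has nonnegative degree on all sections and all components of fibers.
\end{lemma}

\begin{proof}
The class $\rho^*(-K_Y)=f+o$ has square $1$. It has degree $0$ on $o$, and hence is nef. So Theorem 1.2 applies to $Y$, and $P$ is rational polyhedral.

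Since $B\cdot o=0$, we can write $B=\rho^*B'$. If $C$ is a $(-1)$-curve or a $(-2)$-curve on $Y$, then
\[
f\cdot\rho^*C=(f+o)\cdot\rho^*C=-K_Y\cdot C\le 1 .
\]
Each component of the effective divisor $\rho^*C$ is therefore a section or lies in a fiber. Thus $B'\cdot C=B\cdot\rho^*C\ge0$, and $B'$ is nef by Theorem 1.2.
\end{proof}

\begin{lemma}
If $A\in\bk S$, then $A\cdot\sigma$ attains a minimum as $\sigma$ ranges over the sections.
\end{lemma}

\begin{proof}
If $A\cdot f=0$, then $A$ is a multiple of $f$ and $A\cdot\sigma$ is constant. Otherwise $H=A+f$ has $H^2>0$. As $H^\perp$ is negative definite, the conditions $x^2=-1$ and $0\le H\cdot x\le H\cdot o$ define a bounded subset of $N^1(S)$. This subset contains only finitely many integral classes, and it contains every section with $A\cdot\sigma\le A\cdot o$.
\end{proof}

\sect{The threefold case.}

Write $o_i$, $f_i$, $Y_i$ and $P_i$ for the objects attached to $S_i$, and let $F=p_1^*f_1=p_2^*f_2$ be the fiber class of $X\to\PP$. The sections of $X\to\PP$ are the irreducible curves $s$ with $F\cdot s=1$. Equivalently, they are the pairs $s=(\sigma_1,\sigma_2)$ of sections of $S_1$ and $S_2$. Pairs of translations act on $X$ and permute its sections transitively.

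From now on $o$ denotes the section $(o_1,o_2)$. We embed $S_1$ and $S_2$ in $X$ as $S_1\times_{\PP}o_2$ and $o_1\times_{\PP}S_2$, so that both contain $o$. For $D\in N^1(X)$, let $D_i$ be the restriction of $D$ to $S_i$.

\begin{lemma}
Every $D\in N^1(X)$ satisfies $D=p_1^*D_1+p_2^*D_2-(D\cdot o)F$.
\end{lemma}

\begin{proof}
If $D=p_1^*A$, then $D_1=A$ and $D_2=(D\cdot o)f_2$, so the formula holds. The same is true for $p_2^*A$. It therefore suffices to show that pullbacks span $N^1(X)$.

The generic fibers $E_1$ and $E_2$ are not isogenous, by Theorem 1.3, because $S_1$ has a singular fiber at a point where $S_2$ has a smooth one. A line bundle on $E_1\times E_2$, of degree $d$ along $E_2$, defines a morphism $E_1\to\Pic^d(E_2)\cong E_2$. This morphism must be constant, so the bundle is a tensor product of pullbacks by the seesaw principle. Hence $\Pic(X)$ is generated by pullbacks and by components of fibers of $X\to\PP$. These components are pullbacks too. Indeed, over a given point one of the surfaces, say $S_2$, has a smooth fiber, and the components are then the divisors $p_1^*C$, with $C$ a component of the fiber of $S_1$.
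\end{proof}

\begin{definition}
The \emph{chamber} of a section $s$ is the cone
\[
\Pi_s=\{D\in\bk X : D\cdot s\le D\cdot s' \text{ for every section } s'\}.
\]
\end{definition}

\begin{proposition}\

{\rm(3.3.1)} The chambers cover $\bk X$.

{\rm(3.3.2)} $\Pi_o=\R_{\ge0}F+p_1^*P_1+p_2^*P_2$. In particular, $\Pi_o$ is a rational polyhedral cone which spans $N^1(X)$.

{\rm(3.3.3)} If $\Pi_s$ meets the interior of $\Pi_o$, then $s=o$.
\end{proposition}

\begin{proof}
Let $D$ be nef. Then $D_1$ and $D_2$ are nef, and $m=D\cdot o$ is nonnegative. Put $B_i=D_i-mf_i$, so that $B_i\cdot o_i=0$. By Lemma 3.1,
\[
D=mF+p_1^*B_1+p_2^*B_2,\qquad
D\cdot(\sigma_1,\sigma_2)=m+B_1\cdot\sigma_1+B_2\cdot\sigma_2. \tag{$*$}
\]

(3.3.1) By Lemma 2.2, each term $B_i\cdot\sigma_i=D_i\cdot\sigma_i-m$ attains a minimum. Hence so does $D\cdot s$.

(3.3.2) Suppose that $D\in\Pi_o$. Taking $\sigma_2=o_2$ in $(*)$ gives $B_1\cdot\sigma_1\ge0$ for every $\sigma_1$. On components of fibers, $B_1$ has the same degree as the nef class $D_1$. So $B_1\in P_1$ by Lemma 2.1, and likewise $B_2\in P_2$. Conversely, if $m\ge0$ and $B_i\in P_i$, then $mF+p_1^*B_1+p_2^*B_2$ is nef, has degree $m$ on $o$, and has degree at least $m$ on every section. This proves the equality. The cone is rational polyhedral by Lemma 2.1, and it spans by Lemma 3.1, since $P_i$ and $f_i$ span $N^1(S_i)$.

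(3.3.3) The linear form $D\mapsto D\cdot s-D\cdot o$ is nonnegative on $\Pi_o$ and vanishes at an interior point, so it is zero. Write $s=(\sigma_1,\sigma_2)$. Evaluating the form on pullbacks shows that $\sigma_i$ and $o_i$ have the same class, and hence are equal.
\end{proof}

Since $m$, $B_1$ and $B_2$ are determined by $D$, we have in fact $\Pi_o\cong\R_{\ge0}\times\bk{Y_1}\times\bk{Y_2}$. For general $X$ this cone has $1+240+240$ facets.

\begin{proposition}
Every $g\in\Aut(X)$ permutes the sections. Consequently $g_*\Pi_s=\Pi_{g(s)}$.
\end{proposition}

\begin{proof}
The normal bundle of $X$ in $S_1\times S_2$ has class $2F$, so
\[
c(X)=\bigl(1+F+p_1^*c_2(S_1)\bigr)\bigl(1+F+p_2^*c_2(S_2)\bigr)(1+2F)^{-1}.
\]
As $F^2=0$, this gives $c_2(X)=p_1^*c_2(S_1)+p_2^*c_2(S_2)$. The fiber of $p_1$ over a point of $o_1$ is a fiber of the elliptic surface $S_2\subset X$, and symmetrically for $p_2$. Therefore
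\[
c_2(X)\cdot D=12\,(D_1\cdot f_1+D_2\cdot f_2).
\]
For nef $D$, this vanishes exactly when each $D_i$ is a multiple of $f_i$. By Lemma 3.1, that happens exactly when $D$ is a multiple of $F$. Since $g$ preserves both $c_2(X)$ and $\bk X$, it preserves the ray through $F$. The integral class $F$ is primitive, because $F\cdot o=1$. Hence $g_*F=F$, and $g$ permutes the irreducible curves on which $F$ has degree $1$.
\end{proof}

The theorem of Grassi and Morrison now follows from Dirichlet's construction for a finite group.

\begin{theorem}
The action of $\Aut(X)$ on $\bk X$ has a rational polyhedral fundamental domain.
\end{theorem}

\begin{proof}
Let $G\subset\operatorname{GL}(N^1(X))$ be the group of all $g_*$ with $g(o)=o$. It preserves $\Pi_o$ by Proposition 3.4. This cone contains no line, since it consists of nef classes. By (3.3.2), the primitive integral vectors on its edges form a finite set which spans $N^1(X)$. The group $G$ permutes this set, so $G$ is finite.

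By avoiding finitely many proper subspaces, choose a rational linear form $\lambda$ on $N^1(X)$ with $\lambda\circ h\ne\lambda$ for all $h\ne1$ in $G$. Then
\[
\Delta=\{D\in\Pi_o : \lambda(D)\le\lambda(hD)\text{ for all } h\in G\}
\]
is a rational polyhedral cone.

Any nef class lies in some chamber $\Pi_s$ by (3.3.1). A translation taking $s$ to $o$ moves it into $\Pi_o$, and a point of the resulting $G$-orbit at which $\lambda$ is least lies in $\Delta$. Thus the images of $\Delta$ cover $\bk X$.

Finally, suppose that $D$ is interior to $\Delta$ and that $hD\in\Delta$, where $h=g_*$ for some $g\in\Aut(X)$. Then $D\in\Pi_{g^{-1}(o)}$, so $g(o)=o$ by (3.3.3), and $h\in G$. Both $D$ and $hD$ minimize $\lambda$ on the same $G$-orbit, so $\lambda(hD)=\lambda(D)$. The linear form $\lambda\circ h-\lambda$ is thus nonnegative on $\Delta$ and vanishes at an interior point. It is therefore zero, and $h=1$.
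\end{proof}

\end{document}
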